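# Sequential Kriging Designs for Excursion Sets and Failure Probabilities: Optimal Rates and Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rates for estimating the set where a Gaussian process exceeds a threshold, and the measure of that set, from sequentially chosen evaluations. The spectral density is assumed to decay algebraically, as for a Matérn correlation of smoothness $\nu$ in dimension $d$. With $n$ exact evaluations on average, the optimal misclassified volume has order $n^{-\nu/(d-1)}$ for $\nu>1$ and $n^{-\nu/(d-\nu)}$ for $\nu<1$. Fixed designs reach only $n^{-\nu/d}$. The measure of the set can be estimated faster by a factor $n^{-1/2}$, and no faster. Our main finding is that the one-step criteria used in practice attain the optimal rate for the set, with no logarithmic loss. These include stepwise uncertainty reduction, expected feasibility, and expected improvement for contours. Looking further ahead can therefore improve only the constants. We also obtain the sharp rates for $\nu=1$ and for noisy evaluations, and give an oversmoothed strategy that is optimal without knowing the correlation function.

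*Keywords:* Computer Experiments, Sequential Design, Stepwise Uncertainty Reduction, Reliability Analysis, Average-case Complexity

## 1 Introduction

An expensive computer model is often run to find the inputs at which its output exceeds a critical level. These inputs form the *excursion set*, and its measure under the input distribution is the *failure probability*. The usual approach models the output as a Gaussian process, fits it by kriging, and lets the fitted model choose each new run (Ranjan et al., 2008; Bichon et al., 2008; Bect et al., 2012; Chevalier et al., 2014).

For designs fixed in advance, kriging has a sharp error theory. Wang et al. (2020) and Tuo and Wang (2020) bound the prediction error for Matérn-type processes. The latter paper also gives matching lower bounds, and shows that an oversmoothed correlation is harmless when the design is quasi-uniform. Sequential designs fall outside this theory, because they depend on the sample path and are far from quasi-uniform by intention. For the main sequential criteria, the known guarantee is consistency (Bect et al., 2019).

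We answer three questions: 1) how much a sequential design can gain over a fixed one; 2) whether the criteria in use realize this gain, although they look only one step ahead; 3) whether the gain survives when the correlation function is unknown.

Section 1.1 summarizes the answers, and Section 1.2 compares them with earlier work. Section 2 sets up the problem and Section 3 states the theorems. Section 4 discusses the main tool, Section 5 lists what remains open, and Section 6 contains the proofs.

### 1.1 Summary of our results

Table 1 gives the optimal rates. Each entry is both a lower bound for all strategies of the given type and an upper bound for a specific one.

| Target and design | $\nu<1$ | $\nu=1$ | $\nu>1$ |
|---|---|---|---|
| Set, fixed, exact data | $n^{-\nu/d}$ | $n^{-1/d}$ | $n^{-\nu/d}$ |
| Set, sequential, exact data | $n^{-\nu/(d-\nu)}$ | $(\sqrt{\log n}/n)^{1/(d-1)}$ | $n^{-\nu/(d-1)}$ |
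| Set, sequential, noisy data | $n^{-\nu/(d+\nu)}$ | $(\sqrt{\log n}/n)^{1/(d+1)}$ | $n^{-\nu/(2\nu+d-1)}$ |
| Probability, sequential, exact data | $n^{-1/2-\nu/(d-\nu)}$ | $n^{-1/2}(\sqrt{\log n}/n)^{1/(d-1)}$ | $n^{-1/2-\nu/(d-1)}$ |

*Table 1: Optimal expected misclassified volume (first three rows) and root mean squared error (last row), where $n$ is the expected number of evaluations. We assume $d\ge2$, or $d=1$ and $\nu<1$. The upper bound in the first row follows from known bounds on the kriging variance.*

The second row is attained by stepwise uncertainty reduction (SUR) and by the criteria of Bichon et al. and Ranjan et al., in their standard forms. The third row is attained by SUR, and the fourth by two SUR criteria applied in succession. No space-filling initial design or forced exploration is needed. The second row is also attained by a strategy that knows only an upper bound on $\nu$.

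### 1.2 Comparison with related areas

#### 1.2.1 Sequential design of computer experiments

SUR for failure probabilities was developed by Vazquez and Bect (2009), Bect et al. (2012) and Chevalier et al. (2014). The closest theoretical work is Bect et al. (2019). It proves almost sure consistency from the fact that the residual uncertainty is a supermartingale, which we also use. Our bound (6.9) refines a Cauchy–Schwarz bound of Bect et al. (2012). To our knowledge, no convergence rate was previously known for the criteria studied here.

#### 1.2.2 Level set estimation in machine learning

Gotovos et al. (2013), Shekhar and Javidi (2019) and Inatsu et al. (2024) analyze algorithms based on confidence bounds. Their guarantees are upper bounds, expressed through information gain or covering quantities. We give matching upper and lower bounds for the misclassified volume under the prior.

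#### 1.2.3 Worst-case analysis

Castro and Nowak (2008) obtain the exponent $\nu/(2\nu+d-1)$ for active learning of a smooth boundary from noisy labels. Bachoc et al. (2021) study level set approximation from exact values, and Bernard et al. (2022) study failure probabilities of Lipschitz functions. These works use purpose-built algorithms on deterministic function classes. The strategy in our Section 3.3 is of the bisection type considered by Bachoc et al., with known smoothness constants replaced by observed residuals.

#### 1.2.4 Average-case analysis and Bayesian optimization

We use the average-case cost model with a random number of evaluations (Ritter, 2000). Calvin et al. (2017) and Grill et al. (2018) show large gains from adaptivity in optimizing Brownian motion. The latter count near-optimal dyadic points in expectation, as we do near a contour. Lemma 6.5 is a determinant argument of the kind used by Srinivas et al. (2010), applied to the realized design as in Iwazaki (2025). Our lower bounds combine Assouad's perturbation method with the classical second moment estimate for occupation measures (Adler, 1981).

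## 2 Problem formulation

### 2.1 Background

Let $Z$ be a stationary centered Gaussian process on $\mathbb R^d$ with continuous paths, unit variance, correlation function $\Psi$ and spectral density $f_\Psi$. Fix a region $\Omega$, a finite measure $\lambda$ on $\Omega$, and a threshold $u\in\mathbb R$. The targets are
$$\Gamma=\{x\in\Omega:Z(x)>u\},\qquad \alpha=\lambda(\Gamma).$$
The $t$th evaluation, at $x_t\in\Omega$, returns $Z(x_t)$ plus independent $N(0,\eta^2)$ noise. The case $\eta=0$ is exact evaluation.

Let $\mathcal F_t$ be generated by the first $t$ evaluations and an independent random seed. A *strategy* chooses $x_{t+1}$ as an $\mathcal F_t$-measurable point, stops at a stopping time $T$, and returns $\mathcal F_T$-measurable estimates $\hat\Gamma$ and $\hat\alpha$.

Given $\mathcal F_t$, the process is Gaussian. Its mean $\mu_t$, standard deviation $\sigma_t$ and correlation $\rho_t$ are given by the kriging formulas, as if the design had been fixed (Bect et al., 2019). The same holds at finite stopping times.

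Write $\varphi$ and $\bar F$ for the standard normal density and upper tail, and put
$$z_t=\frac{\mu_t-u}{\sigma_t},\qquad q_t=\bar F(|z_t|),\qquad \hat\Gamma_t=\{x\in\Omega:\mu_t(x)>u\},$$
with $q_t=0$ where $\sigma_t=0$. Then $q_t(x)$ is the conditional probability that $\hat\Gamma_t$ misclassifies $x$, so
$$\mathbb E[\lambda(\Gamma\triangle\hat\Gamma_t)\mid\mathcal F_t]=\int q_t\,d\lambda. \tag{2.1}$$

We consider three kinds of criteria.

**SUR for the set.** Call $\psi:[0,1/2]\to[0,\infty)$ *admissible* if it is concave and nondecreasing, $\psi(0)=0<\psi(1/2)$, and there is $\delta_0\in(0,1)$ with $\psi(\delta_0q)\le\psi(q)/2$ for all $q$. Examples are the misclassification probability $q$, the Bernoulli variance $q(1-q)$, its square root, and the binary entropy. Define
$$U_t=\int\psi(q_t)\,d\lambda,\qquad J_t(x)=U_t-\mathbb E[U_{t+1}\mid\mathcal F_t,\,x_{t+1}=x]. \tag{2.2}$$

**Pointwise criteria.** For $a\in\{1,2\}$ and $b>0$, define
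$$J_t(x)=\mathbb E\big[\big((b\sigma_t(x))^a-|Z(x)-u|^a\big)_+\mid\mathcal F_t\big]. \tag{2.3}$$
The case $a=1$ is the expected feasibility of Bichon et al. (2008). The case $a=2$ is the criterion of Ranjan et al. (2008).

**SUR for the probability.** Define
$$V_t=\operatorname{Var}(\alpha\mid\mathcal F_t),\qquad J_t(x)=V_t-\mathbb E[V_{t+1}\mid\mathcal F_t,\,x_{t+1}=x]. \tag{2.4}$$

Fix $\theta\in(0,1]$. A strategy *follows* a criterion if $J_t(x_{t+1})\ge\theta\sup_\Omega J_t$ at every step. Thus approximate maximization is allowed. For $g>0$, put
$$T(g)=\inf\{t\ge0:J_t(x_{t+1})\le g\}.$$
This rule stops as soon as the proposed evaluation is worth at most $g$.

### 2.2 Notation and conditions

The following conditions are in force in all theorems.

**Condition 1.** $\Omega$ is compact. The measure $\lambda$ has a bounded Lebesgue density, which is bounded away from zero on some ball contained in $\Omega$.

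**Condition 2.** There are $\nu>0$ and $c_2\ge c_1>0$ such that, for all $\omega\in\mathbb R^d$,
$$c_1\le(1+\|\omega\|^2)^{\nu+d/2}f_\Psi(\omega)\le c_2 .$$

**Condition 3.** $d>\min(\nu,1)$.

Condition 2 holds for the Matérn correlation with smoothness $\nu$. Condition 3 excludes only the case $d=1$, $\nu\ge1$.

For $0<h\le1$ and $0<\varepsilon\le1$, define
$$\varpi(h)=\begin{cases}h^\nu,&\nu<1,\\ h\sqrt{\log(e/h)},&\nu=1,\\ h,&\nu>1,\end{cases}\qquad N(\varepsilon)=\varepsilon^{-d/\nu}\,\varpi(\varepsilon^{1/\nu}).$$
Put $\kappa=(d-\min(\nu,1))/\nu>0$. Then $N(\varepsilon)=\varepsilon^{-\kappa}$ unless $\nu=1$, and in all cases
$$(s'/s)^{\kappa}\le N(s)/N(s')\le(s'/s)^{\kappa+1},\qquad 0<s\le s'\le1. \tag{2.5}$$
Let $N_\eta(\varepsilon)=N(\varepsilon)$ if $\eta=0$, and $N_\eta(\varepsilon)=\varepsilon^{-2}N(\varepsilon)$ if $\eta>0$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\Omega,\lambda,\Psi,u,\eta$ and the fixed parameters of a criterion. They never depend on $\varepsilon$, $n$ or the realized design.

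## 3 Main results

### 3.1 Upper and lower bounds for the excursion set

Our principal result concerns SUR.

**Theorem 3.1.** *Suppose that either $\eta=0$ and $\psi$ is admissible, or $\eta>0$ and $\psi$ is the Bernoulli variance or the binary entropy. Let a strategy follow (2.2). For $0<\varepsilon\le1$ and $T=T(\varepsilon/N_\eta(\varepsilon))$,*
$$\mathbb ET\le CN_\eta(\varepsilon),\qquad \mathbb E\lambda(\Gamma\triangle\hat\Gamma_T)\le C\,\mathbb EU_T\le C\varepsilon .$$

The pointwise criteria are much cheaper to compute, and they have the same order of performance.

**Theorem 3.2.** *Suppose $\eta=0$, and let a strategy follow (2.3). For $0<\varepsilon\le1$ and $T=T(\varepsilon^a)$,*
$$\mathbb ET\le CN(\varepsilon),\qquad \mathbb E\lambda(\Gamma\triangle\hat\Gamma_T)\le C\varepsilon .$$

No strategy does better.

**Theorem 3.3.** *There are $c,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every strategy with $\mathbb ET\le cN_\eta(\varepsilon)$ satisfies*
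$$\mathbb P\big(\lambda(\Gamma\triangle\hat\Gamma)\ge c\varepsilon\big)\ge c .$$
*If $\eta=0$ and the design consists of $n$ points fixed in advance, then $\mathbb E\lambda(\Gamma\triangle\hat\Gamma)\ge cn^{-\nu/d}$.*

The last bound is attained by every design with $\sup_\Omega\sigma_n\le Cn^{-\nu/d}$; see (6.5). On regular domains this includes quasi-uniform designs (Tuo and Wang, 2020).

The points chosen in Theorems 3.1 and 3.2 do not depend on $\varepsilon$, which gives a statement for fixed budgets.

**Corollary 3.1.** *Let $\varepsilon_n$ solve $N_\eta(\varepsilon_n)=n$. For the strategies of Theorems 3.1 and 3.2,*
$$\lambda(\Gamma\triangle\hat\Gamma_n)=O_{\mathbb P}(\varepsilon_n).$$
*No strategy using $n$ evaluations achieves $o_{\mathbb P}(\varepsilon_n)$.*

Now suppose that each evaluation has a price $g$. The best strategy then solves a dynamic program that is intractable in practice. The one-step rule is within a constant factor of it.

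**Corollary 3.2.** *In the setting of Theorem 3.1, for all sufficiently small $g>0$,*
$$\mathbb E\big[\lambda(\Gamma\triangle\hat\Gamma_{T(g)})+gT(g)\big]\le C\inf\mathbb E\big[\lambda(\Gamma\triangle\hat\Gamma)+gT\big],$$
*where the infimum is over all strategies and $C$ does not depend on $g$.*

### 3.2 Bounds for the failure probability

**Theorem 3.4.** *Suppose $\eta=0$, $0<\varepsilon\le1$ and $g=\varepsilon/N(\varepsilon)$. Follow (2.2) with $\psi(q)=\sqrt{q(1-q)}$ until time $T(g)$. From then on follow (2.4), and let $T$ be the first time at which the selected value of (2.4) is at most $g^2$. Then $\hat\alpha=\mathbb E[\alpha\mid\mathcal F_T]$ satisfies*
$$\mathbb ET\le CN(\varepsilon),\qquad \mathbb E(\hat\alpha-\alpha)^2\le C\varepsilon^2/N(\varepsilon).$$

**Theorem 3.5.** *Suppose $\eta=0$. There are $c,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every strategy with $\mathbb ET\le cN(\varepsilon)$ satisfies*
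$$\mathbb E(\hat\alpha-\alpha)^2\ge c\varepsilon^2/N(\varepsilon).$$
*For a fixed design of $n$ points, the same lower bound holds with $\varepsilon=n^{-\nu/d}$.*

### 3.3 An oversmoothed strategy for unknown correlation

Let $\Omega=[0,1]^d$ with $d\ge2$, and let $\eta=0$. Suppose we know only an integer $\bar\nu\ge\nu$.

Fix a linear interpolation rule $\mathcal I$ on the unit cube, with finitely many nodes and continuous weights, that reproduces polynomials of degree at most $\bar\nu$. An example is universal kriging with such a polynomial trend and *any* continuous positive definite correlation. Fix also $r=16\bar\nu+8$ distinct check points in the cube that are not nodes, and put $\beta=1/(2\bar\nu)$.

For a dyadic cube $Q$, let $\mathcal I_Q$ be the rescaled rule. Let $D_Q$ be the largest value of $|Z-\mathcal I_QZ|$ at the rescaled check points. Starting from the unit cube, split $Q$ into its $2^d$ children whenever
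$$D_Q>\varepsilon\qquad\text{and}\qquad \inf_Q|\mathcal I_QZ-u|\le D_Q\,(D_Q/\varepsilon)^{\beta}. \tag{3.1}$$
On each unsplit cube, take $\hat\Gamma\cap Q=\{x\in Q:\mathcal I_QZ(x)>u\}$.

**Theorem 3.6.** *For every $\Psi$ satisfying Condition 2 with $\nu\le\bar\nu$, and every $0<\varepsilon\le1$, this strategy satisfies*
$$\mathbb ET\le CN(\varepsilon),\qquad \mathbb E\lambda(\Gamma\triangle\hat\Gamma)\le C\varepsilon .$$

This is a sequential counterpart of the robustness theorem of Tuo and Wang (2020). Oversmoothing does not affect the rate if each local design is regular, even though the overall design is very uneven.

### 3.4 An example

Take $d=2$, exact evaluations, and the Matérn correlation with $\nu=5/2$. The best fixed design estimates the set at rate $n^{-5/4}$, whereas SUR and the pointwise criteria reach $n^{-5/2}$. For the failure probability, crude Monte Carlo has rate $n^{-1/2}$, no fixed design beats $n^{-3/2}$, and Theorem 3.4 gives $n^{-3}$.

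For the exponential correlation, $\nu=1/2$, the gain is smaller. The rate for the set improves from $n^{-1/4}$ to $n^{-1/3}$.

## 4 Discussion on the main tool and the role of smoothness

The usual error analysis of kriging controls the fill distance and mesh ratio of the design. We have no such control for a design produced by SUR. It is replaced by the following lemma, which holds for every design.

Put $h_k=2^{-k}$ and $s_k=h_k^\nu$. Let $\mathcal D_k$ be the family of half-open dyadic cubes of side $h_k$ that meet $\Omega$.

**Lemma 4.1.** *For every finite design, every $Q\in\mathcal D_k$ with $k\ge0$, and every $0<\delta\le1$, the set*
$$\{x\in Q\cap\Omega:s_{k+1}<\sigma_t(x)\le s_k\}$$
*can be split into at most $C\delta^{-C}$ Borel pieces such that $1-\rho_t(x,y)^2\le\delta^2$ whenever $x$ and $y$ lie in the same piece.*

One exact evaluation removes much of the uncertainty in such a piece. So when SUR stops, every piece carries little uncertainty, and it remains to count the pieces. An uncertain point is, with conditional probability at least $1/2$, a point where $Z$ is close to $u$. The expected number of pieces can therefore be computed under the *prior*, where the strategy plays no role.

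This also explains the change at $\nu=1$. Kriging achieves accuracy $\varepsilon$ with spacing $\varepsilon^{1/\nu}$, and $N(\varepsilon)$ is the order of the number of cubes of that side needed to cover the contour. The contour is a hypersurface for $\nu>1$ and a fractal of dimension $d-\nu$ for $\nu<1$.

## 5 Concluding remarks

Under the model on which they are built, the standard criteria for contour estimation are optimal up to constants, and thresholding the criterion is an optimal way to stop. The conclusion of Corollary 3.1 also holds under any true law that is absolutely continuous with respect to the model. For $d\le3$, this covers a wrong Matérn range parameter with the correct microergodic parameter (Zhang, 2004).

Several questions are not settled here. Theorems 3.1, 3.2 and 3.4 use the true correlation. We do not know their analogues under a wrong smoothness, and Theorem 3.6 obtains robustness with a different strategy. We have not shown that criterion (2.4) is optimal without the first stage of Theorem 3.4. Finally, our sequential upper bounds in expectation use a stopping rule; for a fixed budget they hold in probability.

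## 6 Proofs

Throughout, $\xi$ and $\xi_i$ are independent standard normal variables, and $N_k=N(s_k)=h_k^{-d}\varpi(h_k)$. Note that $s_k\le\varpi(h_k)$ and ${\rm card}(\mathcal D_k)\le Ch_k^{-d}$.

### 6.1 Local structure of the process

Write $1-\Psi(x)=\int(1-\cos\omega^Tx)f_\Psi(\omega)\,d\omega$ and split the integral at $\|\omega\|=1/\|x\|$. Condition 2 gives
$$1-\Psi(x)^2\asymp1-\Psi(x)\asymp\varpi(\|x\|)^2,\qquad 0<\|x\|\le1. \tag{6.1}$$
Here we also used $1+\Psi(x)\ge\int_{\|\omega\|\le1}f_\Psi$. The function $\varpi$ is increasing, and for $h'\le h\le1$,
$$(h'/h)^{\min(\nu,1)}\le\varpi(h')/\varpi(h)\le C(h'/h)^{\min(\nu,1)/2}. \tag{6.2}$$
Let $O_Q$ be the oscillation of $Z$ on the closure of $Q\in\mathcal D_k$. By (6.1), (6.2), Dudley's entropy bound and Gaussian concentration (Adler and Taylor, 2007),
$$\mathbb EO_Q^2\le C\varpi(h_k)^2. \tag{6.3}$$

**Lemma 6.1.** *For each $v\in C_c^\infty(\mathbb R^d)$ there is $c_0\in(0,1]$ with the following property. Let $h\le1$, and let $v_i=c_0h^\nu v((\cdot-y_i)/h)$ be finitely many functions with disjoint supports. Then $Z$ has the law of $Z'+\sum_i\xi_iv_i$. Here $Z'$ is a continuous centered Gaussian process independent of the $\xi_i$, and its covariance lies between $\Psi/2$ and $\Psi$ in the positive semidefinite order.*

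*Proof.* For an integer $m\ge0$, the Sobolev norm of order $m$ of $\sum a_iv_i$ is at most $Cc_0h^{\nu+d/2-m}\|a\|$. By interpolation, the norm of order $\nu+d/2$ is at most $Cc_0\|a\|$. Condition 2 and the Cauchy–Schwarz inequality in the Fourier domain then give
$$\Big|\sum_lb_l\sum_ia_iv_i(x_l)\Big|^2\le Cc_0^2\|a\|^2\operatorname{Var}\Big(\sum_lb_lZ(x_l)\Big).$$
Maximize over $\|a\|=1$ and take $c_0$ small. This yields $\sum_iv_i\otimes v_i\preceq\Psi/2$. Let $Z'$ have covariance $\Psi-\sum_iv_i\otimes v_i$. Its increments are dominated by those of $Z$, so it has a continuous version. ∎

**Lemma 6.2.** *Let $W$ and $Y\ge0$ be measurable functionals of the restriction of $Z$ to the closed cubes of $\mathcal D_0$. Suppose that adding a constant to $Z$ adds the same constant to $W$ and leaves $Y$ unchanged. Then $\mathbb P(|W-u|\le Y)\le C\,\mathbb EY$.*

*Proof.* Apply Lemma 6.1 with $h=1$ and a single function $v$ equal to one on these cubes. Given $Z'$, the variable $Y$ is fixed and $W$ is normal with variance $c_0^2$. ∎

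Let $B(w)=\{x\in\Omega:|Z(x)-u|\le w\}$. Apply Lemma 6.2 with $W$ a point value of $Z$, first with $Y=w$ and then with $Y=w+O_Q$. We obtain
$$\mathbb E\lambda(B(w))\le Cw,\qquad \mathbb P(Q\cap B(w)\ne\emptyset)\le C(w+\varpi(h_k)),\quad Q\in\mathcal D_k. \tag{6.4}$$

**Lemma 6.3.** *For each dyadic cube $Q$ of side $h\le1$, there is a polynomial $P_Q$ of degree at most $\lfloor\nu\rfloor$, with coefficients in the Gaussian space of $Z$, such that $\mathbb E(Z(x)-P_Q(x))^2\le Ch^{2\nu}$ on the closure of $Q$.*

*Proof.* The spectral isometry sends $Z(x)$ to $e^{i\omega^Tx}\in L_2(f_\Psi)$. Let $m=\lfloor\nu\rfloor$, let $x_Q$ be a corner of $Q$, and let $P_Q(x)$ correspond to
$$1\{\|\omega\|\le1/h\}\,e^{i\omega^Tx_Q}\sum_{l=0}^m\frac{(i\omega^T(x-x_Q))^l}{l!}.$$
The mean squared error is at most
$$C\int_{\|\omega\|\le1/h}(h\|\omega\|)^{2m+2}f_\Psi+\int_{\|\omega\|>1/h}f_\Psi .$$
This is at most $Ch^{2\nu}$, because $m+1>\nu$. ∎

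*Proof of Lemma 4.1.* Regard the design as fixed. Let $\zeta(x)$ be the component of $Z(x)$ orthogonal to the observations in $L_2(\mathbb P)$. These vectors have norms $\sigma_t(x)$ and correlations $\rho_t(x,y)$.

Split $Q$ into at most $C\delta^{-d/\nu}$ dyadic cubes on which the root mean squared error in Lemma 6.3 is at most $\delta s_{k+1}/4$. Projections are contractions. So on each small cube, $\zeta(x)$ lies within $\delta s_{k+1}/4$ of a fixed subspace of dimension at most $C$.

For the points under consideration, the projection of $\zeta(x)$ on this subspace has norm at most $s_k$. Partition the ball of radius $s_k$ in the subspace into at most $C\delta^{-C}$ Borel sets of diameter at most $\delta s_{k+1}/2$. Group the points $x$ accordingly. Within one group,
$$\sigma_t(y)\sqrt{1-\rho_t(x,y)^2}\le\|\zeta(y)-\zeta(x)\|\le\delta s_{k+1}\le\delta\sigma_t(y).$$
The first inequality holds because the left side is the distance from $\zeta(y)$ to the line spanned by $\zeta(x)$. ∎

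For a finite stopping time $T$ and integers $k\ge0$, $j\ge1$, define
$$A_{kj}=\{x\in\Omega:s_{k+1}<\sigma_T(x)\le s_k,\ \ j-1\le|z_T(x)|<j\}.$$
These sets partition $\{\sigma_T>0\}$. Let $n_{kj}$ be the number of cubes of $\mathcal D_k$ that meet $A_{kj}$.

**Lemma 6.4.** *For every strategy and every finite stopping time, $\mathbb E\lambda(A_{kj})\le Cjs_k$ and $\mathbb En_{kj}\le CjN_k$.*

*Proof.* If $x\in A_{kj}$, then $x\in B((j+1)s_k)$ with conditional probability at least $\mathbb P(|\xi|\le1)>1/2$. Hence
$$\lambda(A_{kj})\le2\,\mathbb E[\lambda(B((j+1)s_k))\mid\mathcal F_T],\qquad n_{kj}\le2\sum_{Q\in\mathcal D_k}\mathbb P(Q\cap B((j+1)s_k)\ne\emptyset\mid\mathcal F_T).$$
Take expectations and use (6.4). ∎

An admissible $\psi$ satisfies $cq\le\psi(q)\le Cq^c$. The lower bound follows from concavity, and the upper bound by iterating $\psi(\delta_0q)\le\psi(q)/2$. So $\psi(q_T)\le Ce^{-cj^2}$ on $A_{kj}$, and Lemma 6.4 gives
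$$\mathbb E\int_{\{\sigma_T\le s\}}\psi(q_T)\,d\lambda\le Cs,\qquad s>0. \tag{6.5}$$

### 6.2 Proof of Theorem 3.1

Let $p_t(x)=\mathbb P(Z(x)>u\mid\mathcal F_t)$. This is a martingale, and $q_t=\min(p_t,1-p_t)$. By Jensen's inequality, $\psi(q_t(x))$ is a supermartingale for every $x$ and every strategy. In particular, each $y\in\Omega$ contributes a nonnegative amount to $J_t(x)$.

The process $U_t+\sum_{l<t}J_l(x_{l+1})$ is a martingale, and $U_t$ is bounded and nonnegative. Optional stopping shows that, for every finite stopping time $T'\le T(g)$,
$$g\,\mathbb E[T(g)-T']\le\mathbb EU_{T'}. \tag{6.6}$$
Taking $T'=0$ shows that $T(g)$ is finite.

From now on let $g=\varepsilon/N_\eta(\varepsilon)$ and $T=T(g)$, so that $\sup_\Omega J_T\le g/\theta$. By (2.1), the error bound follows once we prove $\mathbb EU_T\le C\varepsilon$.

**Step 1: the effect of one exact evaluation.** Let $\eta=0$. Fix $x,y$ with positive kriging variance, and put
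$$z=z_t(y),\qquad \rho=|\rho_t(x,y)|,\qquad \gamma=\sqrt{1-\rho^2}.$$
Assume $0<\gamma\le\min\{1/2,\,1/(1+|z|)\}$. After an evaluation at $x$, $q_{t+1}(y)$ has the conditional law of $\bar F(|z+\rho\xi|/\gamma)$. Its mean is
$$\frac\gamma\rho\int\bar F(|w|)\,\varphi\Big(\frac{\gamma w-z}{\rho}\Big)dw\le\frac\gamma\rho\,\varphi(z)\int\bar F(|w|)e^{|w|}dw\le C\gamma(1+|z|)\,q_t(y).$$
Here we used $\varphi(\cdot/\rho)\le\varphi(\cdot)$, $\gamma|z|\le1$, and $\varphi(z)\le C(1+|z|)\bar F(|z|)$. If $\gamma=0$, the mean is zero.

So there is $c>0$ such that $\gamma\le c/(1+|z|)$ implies $\mathbb E[q_{t+1}(y)\mid\mathcal F_t]\le\delta_0q_t(y)$. By Jensen's inequality and admissibility, we then have
$$\mathbb E[\psi(q_{t+1}(y))\mid\mathcal F_t]\le\tfrac12\psi(q_t(y)). \tag{6.7}$$

**Step 2: the error for $\eta=0$.** Apply Lemma 4.1 with $\delta=c/(2j)$. This splits $A_{kj}$ into at most $Cj^Cn_{kj}$ pieces. Let $A$ be one of them, and let $x\in A$. By (6.7),
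$$\tfrac12\int_A\psi(q_T)\,d\lambda\le J_T(x)\le g/\theta .$$
Lemma 6.4 therefore gives two bounds:
$$\mathbb E\int_{A_{kj}}\psi(q_T)\,d\lambda\le C\min\big\{j^CgN_k,\ je^{-cj^2}s_k\big\}.$$

Let $K$ be the largest integer with $s_K\ge\varepsilon$. Use the first bound when $k+j\le K$ and the second otherwise. By (2.5),
$$\mathbb EU_T\le CgN_K\sum_{k<K}(K-k)^C2^{-(K-k)\nu\kappa}+Cs_K\sum_{j\ge1}j\,2^{j\nu}e^{-cj^2}\le C\varepsilon,$$
since $gN_K\le\varepsilon$ and $s_K\le2^\nu\varepsilon$.

**Step 3: the error for $\eta>0$.** As functions of $p\in(0,1)$, the Bernoulli variance and the entropy have second derivative at most $-2$. So the contribution of $y$ to $J_t(x)$ is at least $\operatorname{Var}(p_{t+1}(y)\mid\mathcal F_t)$.

The conditional covariance of $p_{t+1}(y)$ with the standardized new observation equals that of $1\{Z(y)>u\}$ with it. This covariance is
$$\varphi(z_t(y))\,\rho_t(x,y)\,\frac{\sigma_t(x)}{\sqrt{\sigma_t^2(x)+\eta^2}},$$
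and its square is a lower bound for the variance.

Apply Lemma 4.1 with $\delta=1/2$. Each of the at most $Cn_{kj}$ pieces $A$ of $A_{kj}$ satisfies $cs_k^2\varphi(j)^2\lambda(A)\le g/\theta$.

Suppose $s_k\ge\varepsilon$. Then $gN_k\le\varepsilon^3$, so
$$\mathbb E\lambda(A_{kj})\le Cj\min\big\{s_k,\ \varepsilon^3s_k^{-2}\varphi(j)^{-2}\big\}\le Cj\,\varepsilon\,(\varepsilon/s_k)^{1/5}\varphi(j)^{-4/5}.$$
The last step takes the geometric mean with weights $3/5$ and $2/5$. On $A_{kj}$ we have $\psi(q_T)\le C\varphi(j-1)^{9/10}$. Summing over $j$ and over $k$ with $s_k\ge\varepsilon$ gives at most $C\varepsilon$. The remaining $k$ are covered by (6.5).

**Step 4: the cost.** Let $I$ be the largest integer with $2^I\varepsilon\le1$. For $0\le i\le I$, put $g_i=2^i\varepsilon/N_\eta(2^i\varepsilon)$. The $g_i$ increase, so the times $T(g_i)$ are nonincreasing in $i$.

Apply Step 2 or Step 3 with $2^{i+1}\varepsilon$ in place of $\varepsilon$. Then (6.6) gives, for $i<I$,
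$$\mathbb E[T(g_i)-T(g_{i+1})]\le C2^{i+1}\varepsilon/g_i\le CN_\eta(2^i\varepsilon).$$
Also $\mathbb ET(g_I)\le U_0/g_I\le C$. By (2.5), the sum of these bounds is at most $CN_\eta(\varepsilon)$. ∎

### 6.3 Proof of Theorem 3.2

We first bound the number of informative evaluations that a region can hold.

**Lemma 6.5.** *Let $x_1,\dots,x_m\in\Omega$ satisfy*
$$\operatorname{Var}\big(Z(x_i)\mid Z(x_1),\dots,Z(x_{i-1})\big)\ge s_{k+1}^2,\qquad i=1,\dots,m.$$
*Let $\mathcal T$ be the family of cubes in $\mathcal D_0\cup\dots\cup\mathcal D_k$ that contain at least one $x_i$. Then $m\le C\,{\rm card}(\mathcal T)$.*

*Proof.* Let $\ell$ be a positive integer to be chosen. Define $\mathcal T'$ like $\mathcal T$, with $k+\ell$ in place of $k$. Then ${\rm card}(\mathcal T')\le2^{\ell d+1}{\rm card}(\mathcal T)$.

For $Q\in\mathcal T'$ of side $h$, take the coefficient vector of $h^{-\nu}P_Q$ in the monomials of $(x-x_Q)/h$. Add an independent standard normal vector to it, and call the result $Y_Q$. Lemma 6.3 has three consequences.

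1. For $Q\in\mathcal D_0$, the entries of $Y_Q$ have variance at most $C$.
2. Let $Q'$ be the parent of $Q$. Then $P_Q-P_{Q'}$ has standard deviation at most $Ch^\nu$ on $Q$. So $Y_Q$ differs from a bounded linear transform of $Y_{Q'}$ by a vector whose entries have variance at most $C$.
3. If $x_i\in Q\in\mathcal D_{k+\ell}$, then $Z(x_i)$ has standard deviation at most $C_1s_{k+\ell}$ given $Y_Q$. The constant $C_1$ does not depend on $\ell$.

Choose $\ell$ so that $C_1s_{k+\ell}\le s_{k+1}/2$. The determinant of the joint covariance matrix of all $Y_Q$ and all $Z(x_i)$ is a product of successive conditional variances, taken in any order.

Taking the $Y_Q$ first, from coarse to fine, bounds it above by $C^{{\rm card}(\mathcal T')}(s_{k+1}/2)^{2m}$. Taking the $Z(x_i)$ first bounds it below by $s_{k+1}^{2m}$, because of the added noise. Hence $4^m\le C^{{\rm card}(\mathcal T')}$. ∎

Where $\sigma_t>0$, criterion (2.3) equals $\sigma_t^a\chi(z_t)$, with $\chi(z)=\mathbb E(b^a-|z+\xi|^a)_+$. We have
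$$c\,\varphi(z)e^{b|z|/4}\le\chi(z)\le Ce^{-z^2/4}. \tag{6.8}$$
The upper bound follows from $\chi(z)\le b^a\,\mathbb P(|z+\xi|\le b)$. For the lower bound, take $z\ge0$ by symmetry and keep only the event $z+\xi\in[b/4,b/2]$.

**Step 1: the cost.** Say that step $t<T$ has level $k$ if $s_{k+1}<\sigma_t(x_{t+1})\le s_k$. The criterion exceeds $\varepsilon^a$ at such a step. So (6.8) gives
$$s_k\ge c\varepsilon,\qquad |z_t(x_{t+1})|\le j_k:=C\log(2+s_k/\varepsilon).$$

Call the step *regular* if $|Z(x_{t+1})-\mu_t(x_{t+1})|\le\sigma_t(x_{t+1})$. This has conditional probability above $1/2$. So $\mathbb ET$ is at most twice the expected number of regular steps.

The regular points of level $k$ lie in $B((j_k+1)s_k)$. They satisfy the hypothesis of Lemma 6.5, since omitting observations can only increase conditional variances. By that lemma and (6.4), their expected number is at most
$$C\sum_{l\le k}h_l^{-d}\big(j_ks_k+\varpi(h_l)\big)\le Cj_kN_k .$$
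Summing over $k$ with $s_k\ge c\varepsilon$ and using (2.5) gives $\mathbb ET\le CN(\varepsilon)$.

**Step 2: the error.** At time $T$, we have $\sigma_T^a\chi(z_T)\le\varepsilon^a/\theta$ wherever $\sigma_T>0$. Let $s_k\ge\varepsilon$. On $A_{kj}$, (6.8) gives
$$q_T\le C\varphi(z_T)\le C(\varepsilon/s_k)e^{-bj/4}.$$
In particular, $A_{kj}$ is empty unless $\log(s_k/\varepsilon)\le j^2/2+C$. For each $j$, this leaves at most $Cj^2$ values of $k$.

By Lemma 6.4, these sets contribute at most $C\varepsilon\sum_jj^3e^{-bj/4}\le C\varepsilon$ to $\mathbb E\int q_T\,d\lambda$. The remaining $k$ are covered by (6.5) with $\psi(q)=q$. ∎

### 6.4 Proof of Theorem 3.4

Let $T_*=T(g)$ be the end of the first stage. By Theorem 3.1, $\mathbb ET_*\le CN(\varepsilon)$ and $\mathbb EU_{T_*}\le C\varepsilon$. Since $U_t$ is a supermartingale under every strategy, $\mathbb EU_{T'}\le C\varepsilon$ for all finite stopping times $T'\ge T_*$.

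Let $J_t$ now denote criterion (2.4). It is the conditional variance of $\mathbb E[\alpha\mid\mathcal F_t,Z(x)]$ given $\mathcal F_t$. The indicator $1\{Z(x)>u\}$ is a function of $Z(x)$. So the Cauchy–Schwarz inequality gives
$$V_t=\int\operatorname{Cov}\big(\alpha,1\{Z(x)>u\}\mid\mathcal F_t\big)\,\lambda(dx)\le\big(\sup_\Omega J_t\big)^{1/2}\,U_t. \tag{6.9}$$

For $i\ge0$, let $T_i$ be the first $t\ge T_*$ with $J_t(x_{t+1})\le4^ig^2$. The analogue of (6.6) holds for $V_t$, so these times are finite. By (6.9), $\mathbb EV_{T_i}\le C2^ig\varepsilon$. For $i=0$, this is the claimed mean squared error. Moreover,
$$\mathbb E[T_i-T_{i+1}]\le\frac{C2^{i+1}g\varepsilon}{4^ig^2}\le C2^{-i}N(\varepsilon).$$
Since $J_t\le\lambda(\Omega)^2$, we have $T_i=T_*$ for large $i$. Summing over $i$ gives $\mathbb ET_0\le CN(\varepsilon)$. ∎

### 6.5 Proof of Theorems 3.3 and 3.5

**Step 1: independent local perturbations.** Choose $k$ with $\varepsilon\le s_k<2^\nu\varepsilon$, and write $h=h_k$, $s=s_k$. By Condition 1, there is a ball of diameter at most one on which the density of $\lambda$ is bounded below. Let $\mathcal Q$ be the family of cubes of $\mathcal D_k$ inside this ball. For small $\varepsilon$, ${\rm card}(\mathcal Q)\asymp h^{-d}$.

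Take $v\in C_c^\infty((0,1)^d)$ with $0\le v\le1$ and $v=1$ on $[1/4,3/4]^d$. By Lemma 6.1 we may write
$$Z=Z'+\sum_{Q\in\mathcal Q}\xi_Qv_Q .$$
Here $v_Q$ is supported in $Q$ and equals $c_0s$ on the concentric cube $Q^\circ$ of half the side. Define
$$S_Q=\{x\in Q^\circ:|Z'(x)-u|\le c_0s\},\qquad M_Q=\lambda(S_Q),\qquad M=\sum_QM_Q .$$
On $S_Q$, we have $Z>u$ if $\xi_Q>1$, and $Z\le u$ if $\xi_Q\le-1$.

**Step 2: moments.** The variance of $Z'(x)$ lies in $[1/2,1]$. So $\mathbb EM_Q\asymp h^ds$ and $\mathbb EM\asymp s$.

By Lemma 6.1 and (6.1), the joint density of $(Z'(x),Z'(y))$ is at most $C/\varpi(\|x-y\|)$. By (6.2) and Condition 3, this bound is integrable, and
$$\mathbb EM^2\le Cs^2,\qquad \mathbb E\sum_QM_Q^2\le Ch^{-d}\,\frac{s^2h^{2d}}{\varpi(h)}=\frac{Cs^2}{N_k}. \tag{6.10}$$
If $M_Q>0$ and $|\xi_Q|\le1$, then $Q$ meets $B(2s)$. These two events are independent, so (6.4) gives
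$$\mathbb E\,{\rm card}\{Q:M_Q>0\}\le CN_k. \tag{6.11}$$

**Step 3: unresolved cubes.** Let $\mathcal G$ be generated by $Z'$ and $\mathcal F_T$. Each observation involves at most one $\xi_Q$, and each design point is a function of earlier data. So, given $\mathcal G$, the $\xi_Q$ are independent normal variables, possibly degenerate. Denote their means by $\bar\xi_Q$.

Call $Q$ *crowded* if it receives more than $\eta^2/s^2$ evaluations. If $Q$ is not crowded, the conditional variance of $\xi_Q$ lies in $[1/2,1]$. Let $\mathcal U$ be the family of cubes that are not crowded and have $|\bar\xi_Q|\le2$. For $Q\in\mathcal U$, both $\{\xi_Q>1\}$ and $\{\xi_Q\le-1\}$ have conditional probability at least $c$.

Since $\mathbb E[\bar\xi_Q^2\mid Z']\le1$, the cubes with $|\bar\xi_Q|>2$ contribute at most $\mathbb EM/4$ to $\mathbb EM$.

There are at most $T/\max(1,\eta^2/s^2)$ crowded cubes. If $\mathbb ET\le c'N_\eta(\varepsilon)$, their expected number is at most $Cc'N_k$. By the Cauchy–Schwarz inequality and (6.10), they contribute at most $C\sqrt{c'}\,s$ to $\mathbb EM$. For small $c'$, we conclude that
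$$\mathbb E\sum_{Q\in\mathcal U}M_Q\ge cs. \tag{6.12}$$

**Step 4: conclusion.** Let $L$ be the measure of the misclassified points in $\bigcup_QS_Q$. The estimate $\hat\Gamma$ is $\mathcal G$-measurable. So each point of $S_Q$ with $Q\in\mathcal U$ is misclassified with conditional probability at least $c$, and $\mathbb EL\ge cs$. Also $L\le M$. The Paley–Zygmund inequality and (6.10) give $\mathbb P(L\ge cs)\ge c$.

Given $\mathcal G$, the variable $\alpha$ is a constant plus a sum of independent terms $\lambda(\Gamma\cap Q)$. Each term is nondecreasing in $\xi_Q$, and it increases by at least $M_Q$ from $\xi_Q\le-1$ to $\xi_Q>1$. Hence
$$\mathbb E(\hat\alpha-\alpha)^2\ge c\,\mathbb E\sum_{Q\in\mathcal U}M_Q^2\ge c\,\frac{\big(\mathbb E\sum_{Q\in\mathcal U}M_Q\big)^2}{\mathbb E\,{\rm card}\{Q:M_Q>0\}}\ge\frac{cs^2}{N_k},$$
by (6.11) and (6.12). This proves the sequential bounds.

For a fixed design with $\eta=0$, choose $h\asymp n^{-1/d}$ so that ${\rm card}(\mathcal Q)\ge2n$. The cubes containing no design point form a deterministic subfamily of $\mathcal U$, comprising at least half of $\mathcal Q$. Since $\mathbb EM_Q\ge ch^ds$ for each $Q$, (6.12) holds again, and Step 4 applies. ∎

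### 6.6 Proof of Theorem 3.6

Let $Q$ be a dyadic subcube of the unit cube, of side $h_k$, and put $e_Q=Z-\mathcal I_QZ$. The rule reproduces $P_Q$. So by Lemma 6.3, $e_Q(x)$ is centered normal with standard deviation at most $Cs_k$. Both $e_Q$ and $D_Q$ are unchanged when a constant is added to $Z$.

Apply Lemma 6.1 with one small bump at each check point, chosen to avoid the nodes. Given $Z'$, the $r$ residuals that define $D_Q$ are independent normal variables with standard deviation at least $cs_k$. Therefore
$$\mathbb P(D_Q\le\delta s_k)\le C\delta^r,\qquad \delta>0. \tag{6.13}$$

**Step 1: the cost.** The rule is bounded and reproduces constants, so $|\mathcal I_QZ-Z(x_Q)|\le CO_Q$ on $Q$. Hence (3.1) implies $|Z(x_Q)-u|\le Y$, where
$$Y=\big(D_Q^{1+\beta}\varepsilon^{-\beta}+CO_Q\big)\,1\{D_Q>\varepsilon\}.$$
By Lemma 6.2, (6.3) and the Cauchy–Schwarz inequality, the expected number of cubes of side $h_k$ that satisfy (3.1) is at most
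$$CN_k\big(1+(s_k/\varepsilon)^\beta\big)\exp(-c\varepsilon^2/s_k^2).$$
We have $\beta\le\kappa/2$, so by (2.5) the sum over $k$ is at most $CN(\varepsilon)$. Each split requires a bounded number of evaluations. This proves the cost bound and shows that the strategy terminates almost surely.

**Step 2: the error.** Suppose $x$ is misclassified and lies in the unsplit cube $Q$. Then $|\mathcal I_QZ(x)-u|\le|e_Q(x)|$. Since (3.1) fails, the event
$$E=\{D_Q\le\varepsilon\}\cup\{D_Q^{1+\beta}<\varepsilon^\beta|e_Q(x)|\}$$
occurs.

Now fix $x$ and $k$, and let $Q$ be the cube of side $h_k$ containing $x$. Apply Lemma 6.2 with $W=\mathcal I_QZ(x)$ and $Y=|e_Q(x)|1_E$. The probability that $x$ is misclassified on $Q$ is at most $Cs_k\,\mathbb P(E)^{1/2}$. The levels with $s_k\le\varepsilon$ thus contribute at most $C\varepsilon$.

For the other levels, put $\delta=\varepsilon/s_k<1$. On $E$, either
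$$|e_Q(x)|>s_k\delta^{-\beta/2}\qquad\text{or}\qquad D_Q\le s_k\delta^{\beta/(2+2\beta)}.$$
The first event has probability at most $C\delta^4$ by the Gaussian tail bound. So does the second, by (6.13), because $r\beta/(2+2\beta)=4$. These levels contribute at most
$$C\sum_{k:\,s_k>\varepsilon}s_k(\varepsilon/s_k)^2\le C\varepsilon .$$
Integrating over $x$ completes the proof. ∎

### 6.7 Proofs of the corollaries

For Corollary 3.1, fix $R\ge1$ and let $n$ be large. Let $T$ be the stopping time for $\varepsilon=R\varepsilon_n$. By (2.5) and Markov's inequality, $\mathbb P(T>n)\le CR^{-\kappa}$. Since $\int q_t\,d\lambda$ is a supermartingale, (2.1) gives
$$\mathbb E\big[\lambda(\Gamma\triangle\hat\Gamma_n)1\{T\le n\}\big]\le CR\varepsilon_n .$$
Hence
$$\mathbb P\big(\lambda(\Gamma\triangle\hat\Gamma_n)>R^2\varepsilon_n\big)\le CR^{-\kappa}+C/R,$$
which proves the first claim. The second follows from Theorem 3.3, with $\varepsilon$ a small constant multiple of $\varepsilon_n$.

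For Corollary 3.2, choose $\varepsilon$ with $g=\varepsilon/N_\eta(\varepsilon)$. By Theorem 3.1, the left side is at most $C\varepsilon$. By Theorem 3.3, every strategy has either $g\,\mathbb ET\ge c\varepsilon$ or expected error at least $c\varepsilon$. ∎
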